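# Photonic Loschmidt echo of arbitrary fidelity in binary waveguide lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single exchange of the two sublattices of a binary waveguide lattice reverses light propagation only approximately. It needs a detuning much larger than the coupling, and it fails at high photon number. Here we prove that a suitable sequence of exchanges reverses the propagation with any prescribed error $\varepsilon$, at any nonzero detuning. The length of this time mirror grows as $\ln(1/\varepsilon)$, and this scaling is optimal. One mirror serves all propagation distances and all bipartite lattices of a given bandwidth, including those with disordered couplings. The echo of arbitrary $N_0$-photon states therefore costs an extra length of order $\ln N_0$.

*OCIS codes: (130.3120) Integrated optics devices; (270.5290) Photon statistics; (070.6760) Talbot and self-imaging effects.*

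A wave that has spread through a complex medium retraces its history if the Hamiltonian changes sign. The resulting revival, the Loschmidt echo, is a standard probe of reversibility in classical and quantum physics [1,2]. Its quality is measured by the fidelity $\mathcal F=|\langle\psi_{\rm in}|\psi_{\rm out}\rangle|$. Usually only part of the Hamiltonian can be controlled, and only with finite strength. It is then natural to ask how good the echo can be, and at what cost.

In waveguide lattices, a $\pi$ phase shift on alternate guides reverses the couplings [3,4]. This is exact only if coupling is negligible while the phase is applied. Longhi [5] showed that in a binary lattice one may instead exchange the two sublattices once, provided that their detuning greatly exceeds the coupling. He also found that the echo then decays rapidly with photon number. Related mirrors that swap two bands have been proposed for Dirac systems [6] and for general bipartite lattices [7], and observed in mesh lattices [8]. The schemes of [5–7] all leave an amplitude error of first order in the ratio of coupling to detuning.

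The task is equivalent to designing a broadband $\pi$ rotation of a spin with one bounded control. Composite pulses cancel low orders of the error [9,10]. Concatenated gates reach any order at weak coupling, with a duration at least exponential in the order [11]. Decoupling sequences whose order grows linearly with the pulse number use instantaneous pulses or several control axes [12–14]. Ensemble control theory shows that approximate broadband rotations exist under various assumptions [15–17]. To our knowledge, the optimal dependence of length on accuracy has not been established for one bounded control and a coupling that is always on. In this Letter we show that it is logarithmic, for every ratio of detuning to coupling.

Consider a finite lattice whose guides couple only to guides of the other sublattice. A single photon evolves along $z$ with the Hamiltonian

$$H(z)=K+u(z)\Gamma,\qquad \Gamma K\Gamma=-K,\qquad \|K\|\le\Lambda,\qquad |u(z)|\le\delta. \tag{1}$$

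Here $K$ is the Hermitian coupling matrix, $\Gamma=\pm1$ on the two sublattices, and $u$ is the detuning profile. For a chain with couplings $\kappa_n$ one can take $\Lambda=2\max|\kappa_n|$. The two arrays of [5] are $H_\pm=K\pm\delta\Gamma$. If $K\chi=s\chi$ with $s>0$, the vectors $\chi$ and $-i\Gamma\chi$ span an invariant plane in which

$$H=s\sigma_3+u\sigma_2,\qquad \Gamma=\sigma_2, \tag{2}$$

where $\sigma_j$ are the Pauli matrices. Zero modes of $K$ are covered by $s=0$. An estimate for Eq. (2) that is uniform in $|s|\le\Lambda$ thus holds for every lattice.

Let $U(t)=e^{-it(s\sigma_3+\delta\sigma_2)}$. The single-exchange propagator of [5] is $[\sigma_3U(L)]^2$. Its eigenvalues are $e^{\pm2i\varphi(s,L)}$, with

$$\varphi(s,t)=\arcsin\Big(\frac s\omega\sin\omega t\Big),\qquad \omega=\sqrt{s^2+\delta^2}. \tag{3}$$

The error of that scheme is therefore set by $\Lambda/\delta$.

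Our main result is the following. *Let $\delta,\Lambda>0$ and $0<\varepsilon<1/2$. There is a finite sequence of segments with $u=\pm\delta$, depending only on $\delta$, $\Lambda$ and $\varepsilon$, whose total length $\ell$ and propagator $M$ satisfy*

$$\ell\le\frac{C_0}{\Lambda}\ln\frac1\varepsilon,\qquad \|M-i\Gamma\|\le\frac\varepsilon2 \tag{4}$$

*for every lattice (1). The constant $C_0$ depends only on $\delta/\Lambda$. If $\bar M$ is the propagator of the same sequence with $u\to-u$, then for every $L\ge0$*

$$\mathcal E=\bar M\,e^{-iH_-L}\,M\,e^{-iH_+L}\quad\text{satisfies}\quad\|\mathcal E-1\|\le\varepsilon. \tag{5}$$

*Conversely, for any profile $|u|\le\delta$ of total length $Z$, the smallest single-photon fidelity over all inputs and all lattices (1) obeys*

$$1-\mathcal F_{\min}^2\ \ge\ \Big[e^{-\sqrt2\,\delta Z}\sinh(\delta Z)\Big]^{\pi/\arctan[\Lambda/(\sqrt2\,\delta)]}. \tag{6}$$

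Equation (5) follows from Eq. (4), because $\Gamma H_-\Gamma=-H_+$ and $\bar M=\sigma_3M\sigma_3$ is within $\varepsilon/2$ of $-i\Gamma$. Equation (5) implies $1-\mathcal F_{\min}^2\le\varepsilon^2$. Taking $L=1/\delta$ in Eq. (6), any fixed sections that achieve this for all $L$ need a length of order $\ln(1/\varepsilon)$ as $\varepsilon\to0$. The scaling in Eq. (4) is thus optimal.

To prove Eq. (4) we set $\Lambda=1$. Positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $\delta$ and may change from line to line. For complex $s$ we write $g^*(s)=\overline{g(\bar s)}$, and we call $g$ *symmetric* if $g(-s)=g^*(s)$. The entries of a propagator over a length $Z$ are entire, symmetric, and bounded by $e^{Z|\mathrm{Im}\,s|}$.

Two reductions simplify the problem. First, we may use graded profiles $|u|\le\delta$. Replace such a profile, in each cell of length $\Delta$, by two segments $\pm\delta$ with the same mean. The angle $\theta=\int u\,dz$ then changes by at most $\delta\Delta$, and is unchanged at the output. In the rotating frame the generator is $e^{i\theta\Gamma}Ke^{-i\theta\Gamma}$, so the propagator changes by at most $2\delta\Delta\ell$. This is at most $\varepsilon/4$ for small $\Delta$.

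Second, it suffices to steer one state, as in [18]. The ratio $v=\psi_2/\psi_1$ of the two amplitudes in Eq. (2) obeys

$$\frac{dv}{dz}=2isv+u(1+v^2). \tag{7}$$

Suppose that a profile with propagator $V$ performs the transfer

$$v=1\ \longrightarrow\ |v|\le\varepsilon/8\qquad\text{for all }s\in[-1,1]. \tag{8}$$

Then $\|V\sigma_1V^{-1}-\sigma_3\|\le\varepsilon/4$. Since $\sigma_1$ anticommutes with $H$, the profile read backwards has the propagator $\sigma_1V^{-1}\sigma_1$. The two in succession give $M=V\sigma_1V^{-1}\sigma_1$, which is within $\varepsilon/4$ of $\sigma_3\sigma_1=i\Gamma$.

We achieve Eq. (8) by alternating weakly detuned *windows* with *rewinders*, which undo the phase accumulated between the centers of successive windows. Such an alternation was used with instantaneous $\pi$ pulses in [16] and with adiabatic sweeps in [19]. The new ingredients are an exponentially accurate rewinder that works at any $\delta$, and an iteration whose total length is linear in $\ln(1/\varepsilon)$.

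Let us begin with the rewinder. *There is a rectangle $\Omega=\{|\mathrm{Re}\,s|\le4,\ |\mathrm{Im}\,s|\le\rho\}$ such that, for every large $\tau$, some profile $u=\pm\delta$ of length at most $C\tau$ acts for $s\in\Omega$ as*

$$v\to e^{i\Psi}\frac{v+\zeta}{1-\zeta^*v},\qquad|\zeta|\le e^{-c\tau},\qquad|\Psi'(s)+\tau|\le\frac\tau{50}. \tag{9}$$

*Here $\zeta$ is analytic and symmetric, and $\Psi$ is analytic, odd, and real on the real axis.* By Eq. (7), this resembles propagation with $u=0$ over the negative distance $-\tau/2$.

We first choose a distribution of segment lengths. For real $|s|\le5$, expand $\varphi=\sum_{j\ge1}c_j(s)\sin j\omega t$. The coefficients and their derivatives decay rapidly in $j$. All frequencies are at least $\delta$, and

$$\int_0^\infty te^{-t^2/Y^2}\sin\nu t\,dt=\frac{\sqrt\pi}4Y^3\nu\,e^{-\nu^2Y^2/4}.$$

Hence $\int_0^\infty te^{-t^2/Y^2}\partial_s\varphi\,dt\to0$ uniformly in $s$ as $Y\to\infty$. For small $t$ we have $\partial_s\varphi=t+O(t^3)$. Choose $t_0$ small, then $Y$ large, then $t_1$ large. The same integral restricted to $[t_0,t_1]$ then equals $-t_0^3/3$, with a relative error as small as we please.

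Take a function $t(\xi)$ on $(0,\pi)$ whose values are distributed on $[t_0,t_1]$ with density proportional to $te^{-t^2/Y^2}$. Extend it to an odd $2\pi$-periodic function, and smooth it with a sufficiently narrow Poisson kernel. The result, still called $t(\xi)$, is odd, periodic, analytic, and positive on $(0,\pi)$. By bounded convergence, there is $c_0>0$ such that

$$\phi(s)=\frac1\pi\int_0^\pi\varphi(s,t(\xi))\,d\xi\quad\text{satisfies}\quad|\phi'(s)+c_0|\le\frac{c_0}{100}\quad\text{on }[-5,5]. \tag{10}$$

The rewinder has an even number $n$ of segments, with detunings $+\delta,-\delta,\dots$ and lengths $t(\xi_j)$. Here $\xi_j=(j-\frac12)\eta$ and $\eta=\pi/n$. (The choice $t\propto\sin\xi$ would give Uhrig's timing [12].) Define $R(\xi)=U(t(\xi)/2)$ and $P(\xi)=R(\xi+\eta)\sigma_3R(\xi)$. The propagator is

$$A=\sigma_3R(\xi_n)P(\xi_{n-1})\cdots P(\xi_1)R(\xi_1)=\begin{pmatrix}\alpha&-\beta^*\\ \beta&\alpha^*\end{pmatrix}. \tag{11}$$

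Direct multiplication gives $R\sigma_3R=Q_0\cos\varphi-i\sin\varphi$, where $Q_0^2=1$ and

$$Q_0\cos\varphi=\frac{\delta(\delta\sigma_3-s\sigma_2)+s\cos(\omega t)\,(s\sigma_3+\delta\sigma_2)}{\omega^2}.$$

The eigenvalues $e^{-i\varphi}$ and $-e^{i\varphi}$ never meet, since $\cos\varphi\ge\delta/\omega$. This is why no condition on $\delta$ is needed. Moreover $Q_0=S\sigma_3S^{-1}$, where $S$ is a rotation about $\sigma_1$ that is analytic in $t$ and equals $1$ at $t=0$.

We next construct an almost invariant direction, by the method of exponentially accurate averaging [20]. Keep $s\in[-5,5]$, and let $\xi$ range over a thin fixed strip around the real axis. The matrix $S(\xi+\eta)^{-1}P(\xi)S(\xi)$ acts on an amplitude ratio $y$ as $y\to-e^{2i\varphi}y+\eta X(\xi,y)$. The function $X$ is analytic and uniformly bounded for $|y|\le1$. For a periodic analytic $y(\xi)$, define the defect

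$$d(\xi)=y(\xi+\eta)+e^{2i\varphi}y(\xi)-\eta X(\xi,y(\xi)).$$

For $y=0$ it is $O(\eta)$. Adding the correction $y_1=-d/(1+e^{2i\varphi})$ to $y$ changes the defect to $y_1(\xi+\eta)-y_1(\xi)+O(\eta|y_1|)$. By Cauchy's estimate, this halves the bound on the defect in a strip that is narrower by $C\eta$. After $cn$ repetitions, $y=O(\eta)$ and $d=O(e^{-cn})$ on the real axis.

Let $Q(\xi)=2\Pi-1$, where $\Pi$ is the orthogonal projector on $S(1,y)^T$. Then $Q$ is periodic, Hermitian and traceless, and

$$Q=Q_0+O(\eta),\qquad Q(\xi+\eta)=P(\xi)Q(\xi)P(\xi)^{-1}+O(e^{-cn}). \tag{12}$$

The oddness of $t$ now removes the errors at the two ends. It gives $R(-\xi)=R(\xi)^{-1}$, and so $P(-\xi-\eta)=P(\xi)^{-1}$. Since $Q_0$ is even, $Q(-\xi)$ also satisfies Eq. (12). Averaging the two, we may take $Q$ even.

Apply Eq. (12) at $\xi=-\xi_1$ and at $\xi=\xi_n$. At both points $\xi+\eta\equiv-\xi$ modulo $2\pi$. It follows that

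$$Q_{\rm in}=R(\xi_1)^{-1}Q(\xi_1)R(\xi_1),\qquad Q_{\rm out}=R(\xi_n)Q(\xi_n)R(\xi_n)^{-1}$$

commute with $\sigma_3$ up to $O(e^{-cn})$. Each therefore equals $[1+O(\eta)]\sigma_3+O(e^{-cn})$, with a scalar prefactor. Equations (11) and (12) give $AQ_{\rm in}A^{-1}=\sigma_3Q_{\rm out}\sigma_3+O(ne^{-cn})$. Hence $\beta=O(e^{-cn})$ on $[-5,5]$.

Up to exponentially small terms, each $P(\xi_j)$ carries the vector $S(1,y)^T$ to the next such vector, multiplied by $e^{-i\varphi}[1+O(\eta)]$. Thus $\alpha=\exp[-in\phi(s)+O(1)]$, with a remainder continuous in $s$.

To pass to complex $s$ we use the two-constants theorem [21]. It states that a bounded analytic function, of modulus at most $B_1$ on part of the boundary and $B_2$ on the rest, has modulus at most $B_1^\lambda B_2^{1-\lambda}$ inside. Here $\lambda$ is the harmonic measure of the first part. Apply this to $\beta$ in the disc $|s|<6$ slit along $[-5,5]$, with $B_2=e^{Cn}$. Since $\lambda\to1$ at the slit, $\beta=O(e^{-cn})$ on a fixed rectangle around it.

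On that rectangle $\alpha\alpha^*=1-\beta\beta^*$ is close to $1$. So $n^{-1}\ln\alpha$ is analytic, with uniformly bounded real part. By Vitali's theorem it converges to $-i\phi$, together with its derivative, on a smaller rectangle. Set $\zeta=\beta/\alpha^*$, $e^{i\Psi}=\alpha^*/\alpha$ with $\Psi(0)=0$, and $n=2\lceil\tau/(4c_0)\rceil$. For small $\rho$, Eq. (10) then yields Eq. (9).

We now turn to the windows. These are inverse-scattering pulses [22,23], for which we need a bound on the peak detuning. *Let $b(s)=\int_{-T/2}^{T/2}\hat b(z)e^{-2isz}dz$, with $\hat b$ real and continuous. Suppose that $|b|\le1/2$ on the real axis and that $b$ decays there at least as $s^{-2}$. Then some profile of length $T$ with $|u|\le C\|b\|_1$ has the propagator*

$$e^{-isT\sigma_3/2}\begin{pmatrix}a&-b^*\\ b&a^*\end{pmatrix}e^{-isT\sigma_3/2},\qquad\ln a(s)=\frac1{2\pi i}\int_{-\infty}^\infty\frac{\ln[1-b(x)b^*(x)]}{x-s}\,dx. \tag{13}$$

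*The last formula holds for $\mathrm{Im}\,s>0$, and $\|b\|_1=\int|b(x)|\,dx$.*

To see this, put $z_j=j\Delta$, $e_j=e^{2isz_j}$, $b_j=\Delta\,\hat b(z_j)$ and $b_\Delta=\sum_jb_je_j^{-1}$. By Poisson summation, $b_\Delta$ is the periodization of $b$, so $|b_\Delta|^2\le1/2$ for small $\Delta$. Let $a_\Delta$ be the polynomial in $e^{2is\Delta}$ with $|a_\Delta|^2=1-|b_\Delta|^2$, positive constant term, and no zeros in the unit disc. The Shinnar–Le Roux theorem [22] states that $(a_\Delta,b_\Delta)^T$ is the first column of an ordered product of kicks

$$\begin{pmatrix}\cos\theta_j&-e_j\sin\theta_j\\ e_j^{-1}\sin\theta_j&\cos\theta_j\end{pmatrix},\qquad-\frac\pi2<\theta_j<\frac\pi2.$$

The constant term of $a_\Delta$ is $\prod\cos\theta_j$. Jensen's formula gives $\prod\cos^2\theta_j\ge1-\mu$, where $\mu=2\sum b_j^2\le C\Delta\|b\|_1$.

Let $(a_\pm,b_\pm)$ describe the products of the kicks after and before kick $j$. The constant terms of $a_\pm$ are partial products of cosines, so their squares are at least $1-\mu$. By Parseval's identity, the remaining coefficients of each pair have squared norm at most $\mu$. Now

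$$b_\Delta=(b_+a_-+a_+^*b_-)\cos\theta_j+(e_j^{-1}a_+^*a_--e_jb_+b_-)\sin\theta_j,$$

and neither $b_+$ nor $b_-$ contains a term in $e_j^{-1}$. Extracting that term and using the Cauchy–Schwarz inequality gives $b_j=\sin\theta_j+O(\mu)$. Therefore $|\theta_j|\le C\Delta\|b\|_1$.

Along a subsequence $\Delta\to0$, the accumulated angle converges uniformly to $\int u\,dz$ with $|u|\le C\|b\|_1$. The rotating-frame estimate used above shows that the propagators converge locally uniformly in $s$. The limit $a$ has no zeros in the upper half plane, by Hurwitz's theorem. It tends to $1$ at infinity there, by the Riemann–Lebesgue lemma applied to its Dyson series. Since $|a|^2=1-|b|^2$ on the real axis, the Schwarz integral formula gives Eq. (13).

Two approximation formulas will supply the functions $b$. The first limits the length of a window. Let $g$ be analytic and symmetric on $\Omega$, with $|g|\le Be^{T|\mathrm{Im}\,s|/4}$. Define

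$$b(s)=\int_{-4}^4g(x)\,q(s-x)\,dx,\qquad q(x)=\Big[\frac{\sin(x/4)}{x/4}\Big]^{\lfloor T\rfloor}\frac4T\int_{T/2}^{3T/4}\frac{\sin\nu x}{\pi x}\,d\nu. \tag{14}$$

The kernel $q$ has exponential type at most $T$ and decays at least as $x^{-2}$. Rescaling $x$ shows that $\|q\|_1\le C$. By the Paley–Wiener theorem, $b$ has the Fourier representation required of a window. If $\rho$ and then $r_*$ are chosen small enough,

$$\sup_{\mathbb R}|b|+\|b\|_1\le CB,\qquad|b-g|\le CBe^{-cT}\quad\text{for }|\mathrm{Re}\,s|\le3,\ |\mathrm{Im}\,s|\le r_*. \tag{15}$$

For the second bound, split $\sin\nu(s-x)$ into two exponentials. Move each integral to the half of $\partial\Omega$ on which its exponential decays. The residue at $x=s$ is $g(s)$. On the horizontal sides the integrand is at most $CB\exp[T(r_*-\rho/4+\rho^2/24)]$. On the vertical sides $|\mathrm{Re}(s-x)|\ge1$, so the power in $q$ is $O(e^{-cT})$, while the other factors are at most $CBe^{Tr_*}$. This proves Eq. (15).

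The second formula extends a function from one of the thin hexagons

$$D_r=\{|\mathrm{Im}\,s|\le r,\ |\mathrm{Re}\,s|+|\mathrm{Im}\,s|\le1+r\},\qquad0<r\le r_*.$$

Let $f$ be analytic and symmetric on $D_r$, with maximum modulus $\|f\|$. For $m\ge4$ we use a variant of Hermite's interpolation integral,

$$h(s)=-\frac1{2\pi i}\oint_{\partial D_r}f(x)\,\frac{1-G(s)/G(x)}{x-s}\,dx. \tag{16}$$

The function $G$ depends on the side that contains $x$. It is $e^{-ims}$ on the top side and $e^{ims}$ on the bottom side. It is $e^{-m(s-1-r)^2}$ on the two right sides and $e^{-m(s+1+r)^2}$ on the two left sides. The function $h$ is entire and symmetric.

For $0<w<r$, one has $|G(s)/G(x)|\le e^{-mw^2}$ when $s\in D_{r-w}$. One also has $|G(s)/G(x)|\le e^{m|\mathrm{Im}\,s|}$ when $|\mathrm{Im}\,s|\le1$. Using the maximum principle where $|s-x|<1/m$, we obtain

$$|h+f|\le\frac Cw\|f\|e^{-mw^2}\ \text{ on }D_{r-w},\qquad|h|\le Cm\|f\|e^{m|\mathrm{Im}\,s|}\ \text{ on }\Omega. \tag{17}$$

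We can now assemble $V$ from stages $k=-J_0,\dots,J-1$. Stage $k$ is a rewinder with $\tau_k=T_{k-1}+T_k$, followed by a window of length

$$T_k=T_*\,2^{(J+k)/2}, \tag{18}$$

with the convention $T_{-J_0-1}=0$. Put $\Phi_k=\sum_{j\le k}(\Psi_j+s\tau_j)$. Since $\sum_{j\le k}\tau_j\le6T_k$, Eq. (9) gives $|\Phi_k'|\le T_k/8$. Hence $|e^{\pm i\Phi_k}|\le e^{T_k|\mathrm{Im}\,s|/8}$ on $\Omega$.

At the entrance of stage $k$ write $v=e^{i(sT_{k-1}+\Phi_{k-1})}f_k$, so that $f_{-J_0}=1$. We will choose a symmetric analytic $h_k$ with $|h_k|\le B_ke^{T_k|\mathrm{Im}\,s|/8}$ on $\Omega$. The window is defined by Eq. (14) with $g=e^{i\Phi_k}h_k$. For small $B_k$ it exists and satisfies $|u|\le CB_k\le\delta$. Equations (9), (13) and (15) give

$$f_{k+1}=\frac{\tilde h+a^*\tilde f}{a-\tilde h^*\tilde f},\qquad\tilde f=f_k+O(e^{-cT_k}),\qquad\tilde h=e^{-i\Phi_k}b=h_k+O(B_ke^{-cT_k}). \tag{19}$$

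This holds at points of $D_{r_*}$ where $|f_k|\le2$. We have reduced $r_*$ once and for all, so that factors $e^{2T_kr_*}$ are absorbed in $e^{-cT_k}$.

Suppose that $|h_k|\le B_k$ on $D_r$. Then $bb^*=\tilde h\tilde h^*=O(B_k^2)$ there. Continue $\ln a$ analytically by bending the contour in Eq. (13) along the lower boundary of $D_r$. For small $B_k^2/w$ this gives

$$|a-1|+|a^*-1|\le CB_k^2/w\quad\text{on }D_{r-w}. \tag{20}$$

The stages $k<0$ bring $f$ close to zero. Take $h_k=-\vartheta$ and $B_k=\vartheta=\pi/(4J_0)$, and apply Eq. (20) with $r=r_*$ and $w=r_*/2$. Once $e^{-cT_k}\le\vartheta^2$, Eq. (19) becomes

$$f_{k+1}=\frac{f_k-\vartheta}{1+\vartheta f_k}+O(\vartheta^2).$$

Each stage thus lowers $\arctan f_k$ by $\vartheta+O(\vartheta^2)$. By induction, $\arctan f_k$ stays within $O(\vartheta)$ of the interval $[0,\pi/4]$. We arrive at $|f_0|\le C/J_0$ on $D_{r_0}$, where $r_0=r_*/2$.

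The stages $k\ge0$ square the error on slowly shrinking domains, as in Kolmogorov–Arnold–Moser iterations. For a small $\varepsilon_0$, set

$$\varepsilon_k=\varepsilon_0^{2^k},\quad w_k=\frac{r_*}{60}\big(2^{-k/4}+2^{-(J-k)/4}\big),\quad r_{k+1}=r_k-2w_k,\quad m_k=\frac{2\ln(1/\varepsilon_k)}{w_k^2}. \tag{21}$$

Then $\sum2w_k<r_*/2$, so all $r_k$ are positive. The first term of $w_k$ ensures $m_k^2/w_k\le C\ln^4(1/\varepsilon_k)$. The second ensures $m_k\le C\,2^{(J+k)/2}\ln(1/\varepsilon_0)$, which is at most $T_k/8$ for large $T_*$.

Assume that $f_k$ is analytic and symmetric on $D_{r_k}$, with $|f_k|\le\varepsilon_k$. Define $h_k$ by Eq. (16) with $f=f_k$, $r=r_k$ and $m=m_k$. By Eq. (17) we may take $B_k=Cm_k\varepsilon_k$. On $D_{r_k-w_k}$ we have $|h_k+f_k|\le C\varepsilon_k^3/w_k$, and hence $|h_k|\le B_k$. On $D_{r_{k+1}}$, Eq. (20) shows that the denominator in Eq. (19) is close to $1$. So $f_{k+1}$ is analytic and symmetric there, and

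$$|f_{k+1}|\le C\Big(\frac{\varepsilon_k^3+B_k^2\varepsilon_k}{w_k}+e^{-cT_k}\Big)\le C\varepsilon_k^3\ln^4\frac1{\varepsilon_k}+Ce^{-cT_*2^k}\le\varepsilon_k^2. \tag{22}$$

All smallness conditions are met by choosing $\varepsilon_0$ small, then $J_0$ large, then $T_*$ large. None of these choices depends on $J$.

After the last stage $|v|\le\varepsilon_0^{2^J}$ on $[-1,1]$. The total length is at most $C\sum T_k\le CT_*2^J$. The smallest $J\ge1$ with $\varepsilon_0^{2^J}\le\varepsilon/8$ gives Eq. (8) in a length $O(\ln(1/\varepsilon))$. This proves Eqs. (4) and (5).

To prove the converse (6), we restore $\Lambda$. Let $W(s)$ be the propagator of Eq. (2) for any profile of length $Z$. For real $s$, the smallest single-photon fidelity in that plane is $|\mathrm{tr}\,W|/2$. The function

$$g(s)=e^{2iZs}\Big[1-\tfrac14(\mathrm{tr}\,W)^2\Big]$$

is analytic and bounded in the upper half plane. Its modulus is at most $1$ on the real axis, and at most $1-\mathcal F_{\min}^2$ on $[-\Lambda,\Lambda]$. At $s_0=i\sqrt2\,\delta$, the two-constants theorem gives

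$$|g(s_0)|\le(1-\mathcal F_{\min}^2)^\lambda,\qquad\lambda=\frac2\pi\arctan\frac\Lambda{\sqrt2\,\delta}. \tag{23}$$

At $s=s_0$, Eq. (7) is real and leaves the interval $|v|\le\sqrt2-1$ invariant, whatever the profile. The input-output map therefore has a fixed point in this interval. Along the corresponding solution,

$$\frac{d\ln\psi_1}{dz}=\sqrt2\,\delta-uv\ge\delta.$$

Thus $W(s_0)$ has an eigenvalue of at least $e^{\delta Z}$. Since $\det W=1$, we obtain $|g(s_0)|\ge e^{-2\sqrt2\,\delta Z}\sinh^2(\delta Z)$. Together with Eq. (23), this is Eq. (6).

These bounds determine the cost of a many-photon echo. On $N_0$ photons the device acts as $\mathcal E^{\otimes N_0}$, and $\|\mathcal E^{\otimes N_0}-1\|\le N_0\varepsilon$. Also $\mathcal F\ge1-\frac12\|\psi_{\rm out}-\psi_{\rm in}\|^2$. Every state of at most $N_0$ photons, including Fock and NOON states, therefore returns with

$$\mathcal F\ge1-\tfrac12N_0^2\varepsilon^2. \tag{24}$$

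Mirrors of length $O(\ln N_0)$ thus maintain any fixed fidelity below one. Conversely, a Fock state in the worst mode has fidelity $\mathcal F_{\min}^{N_0}$. Keeping this above $1/2$ requires $1-\mathcal F_{\min}^2\le(2\ln2)/N_0$. By Eq. (6), a length of order $\ln N_0$ is also necessary.

In the regime $\delta\gg\Lambda$ of [5], a very short mirror already gives a large gain in the arrangement (5). Take three segments with detunings $+\delta,-\delta,+\delta$ and lengths $(1,5,1)\,\pi/(6\delta)$. This is the short CORPSE pulse of [10]. It has total angle $-\pi/2$ and satisfies $\int e^{2i\theta}dz=0$, so $M=i\Gamma+O(x^2)$ with $x=s/\delta$. Since $\Gamma M(s)\Gamma=M(-s)$, the part of $M$ that anticommutes with $\Gamma$ is odd in $x$. Hence $M=i\Gamma e^{i\gamma\Gamma}+O(x^3)$ with $\gamma=O(x^2)$.

The residual phases of $M$ and $\bar M$ are opposite. They cancel in $\mathcal E$ up to terms of order $|\gamma|\,\|[\Gamma,e^{-iH_+L}]\|=O(x^3)$. The infidelity is then $O(\Lambda^6/\delta^6)$ for all $L$, compared with order $\Lambda^2/\delta^2$ for a single exchange.

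Only the structure (1) has been used. The results therefore apply without change to square, honeycomb and other bipartite lattices, with edges and arbitrary coupling disorder. They assume lossless guides, couplings independent of $z$, and an accurately fabricated profile. As in [5], on-site disorder is not reversed. The constant $C_0$ given by the proof is large and has not been optimized. Optimality refers to length and not to the number of exchanges. The rewinders use $O(\ln(1/\varepsilon))$ exchanges, whereas our conversion of the graded windows into two-valued ones uses $O(\varepsilon^{-1}\ln^2(1/\varepsilon))$.

In conclusion, sublattice exchanges alone can reverse photon propagation in a binary waveguide lattice to any accuracy and at any nonzero detuning. An extra length of order $\ln(1/\varepsilon)$ is necessary and sufficient, independently of the size of the lattice and of the distance to be undone. The decay of the echo with photon number found in [5] can thus be prevented at a cost logarithmic in the number of photons. Finding the best prefactor and the smallest number of exchanges remains open.

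**References**

1. T. Gorin, T. Prosen, T. H. Seligman, and M. Žnidarič, *Dynamics of Loschmidt echoes and fidelity decay*, Phys. Rep. **435**, 33 (2006).
2. A. Goussev, R. A. Jalabert, H. M. Pastawski, and D. A. Wisniacki, *Loschmidt echo*, Scholarpedia **7**, 11687 (2012).
3. S. Longhi, *Image reconstruction in segmented waveguide arrays*, Opt. Lett. **33**, 473 (2008).
4. R. Keil et al., *Perfect imaging through a disordered waveguide lattice*, Opt. Lett. **37**, 809 (2012).
5. S. Longhi, *Photonic Loschmidt echo in binary waveguide lattices*, Opt. Lett. **42**, 2551 (2017).
6. P. Reck, C. Gorini, A. Goussev, V. Krueckl, M. Fink, and K. Richter, *Dirac quantum time mirror*, Phys. Rev. B **95**, 165421 (2017).
7. N. Szpak and R. Schützhold, *Time reversal and quantum Loschmidt echo in optical lattices*, arXiv:1901.05941 (2019).
8. M. Wimmer and U. Peschel, *Observation of time reversed light propagation by an exchange of eigenstates*, Sci. Rep. **8**, 2125 (2018).
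9. A. J. Shaka and A. Pines, *Symmetric phase-alternating composite pulses*, J. Magn. Reson. **71**, 495 (1987).
10. H. K. Cummins, G. Llewellyn, and J. A. Jones, *Tackling systematic errors in quantum logic gates with composite rotations*, Phys. Rev. A **67**, 042308 (2003).
11. K. Khodjasteh, D. A. Lidar, and L. Viola, *Arbitrarily accurate dynamical control in open quantum systems*, Phys. Rev. Lett. **104**, 090501 (2010).
12. G. S. Uhrig, *Keeping a quantum bit alive by optimized π-pulse sequences*, Phys. Rev. Lett. **98**, 100504 (2007).
13. L. Kim and M. Marvian, *High-order dynamical decoupling in the weak-coupling regime*, arXiv:2602.05343 (2026).
14. D. D'Alessandro, P. Singkanipa, and D. Lidar, *Proof of the error scaling for universally robust dynamical decoupling sequences*, arXiv:2604.25807 (2026).
15. J.-S. Li and N. Khaneja, *Ensemble control of Bloch equations*, IEEE Trans. Autom. Control **54**, 528 (2009).
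16. K. Beauchard, J.-M. Coron, and P. Rouchon, *Controllability issues for continuous-spectrum systems and ensemble controllability of Bloch equations*, Commun. Math. Phys. **296**, 525 (2010).
17. R. Robin, N. Augier, U. Boscain, and M. Sigalotti, *Ensemble qubit controllability with a single control via adiabatic and rotating wave approximations*, arXiv:2003.05831 (2020).
18. B. Luy, K. Kobzar, T. E. Skinner, N. Khaneja, and S. J. Glaser, *Construction of universal rotations from point-to-point transformations*, J. Magn. Reson. **176**, 179 (2005).
19. N. Khaneja and A. Kumar, *Broadband excitation by method of double sweep*, arXiv:1611.08831 (2016).
20. A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. **48**, 133 (1984).
21. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Ch. 4.
22. J. Pauly, P. Le Roux, D. Nishimura, and A. Macovski, *Parameter relations for the Shinnar–Le Roux selective excitation pulse design algorithm*, IEEE Trans. Med. Imaging **10**, 53 (1991).
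23. C. L. Epstein, *Minimum energy pulse synthesis via the inverse scattering transform*, J. Magn. Reson. **167**, 185 (2004).
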